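\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{observation}[equation]{Observation}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}

\title{Expected number of faces in a random embedding\\ is largest for trees with loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Embed a connected multigraph by choosing its local rotations independently and uniformly at random. Campion Loth and Mohar determined, up to a constant factor, how large the expected number of faces can be for $n$ vertices and edge-multiplicity at most $\mu$. We find the maximum exactly, for all $n$ and $\mu$. It equals $1+n(1+\frac13+\frac13+\frac15+\frac15+\cdots)$, with $\mu$ terms in the sum, and is attained by trees with $\mu$ loops at each vertex. Without loops, the maximum is $\frac12n\log\mu+O(n)$. For simple graphs we lower the bound $\frac{\pi^2}{6}n$ to $\frac12n+\frac23$, and we give a bound in terms of the degrees whose leading constant is optimal. The latter proves the 1996 conjecture of Mauk and Stahl on complete graphs: the expected number of faces of $K_n$ is $2\log n+O(1)$.
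\end{abstract}

\section{Introduction}

Graphs in this paper are connected, and may have loops and parallel edges unless they are called simple. An \emph{embedding} is a 2-cell embedding in a closed oriented surface, up to orientation-preserving homeomorphism. Each edge consists of two half-edges, called \emph{darts}. An embedding is specified by a \emph{local rotation} at every vertex, that is, a cyclic permutation of the darts at that vertex; see \cite{MT01}.

We choose the local rotations independently and uniformly at random, and write $F=F(G)$ for the number of faces. Euler's formula turns $\E[F]$ into the average genus of $G$, a basic parameter of White's random topological graph theory \cite{Wh94}. Logarithms are natural, and $H_k=1+\frac12+\dots+\frac1k$.

Stahl \cite{St91} proved that $\E[F]\le n\log n$ for simple graphs of order $n$. Campion Loth, Halasz, Masa\v{r}\'ik, Mohar and \v{S}\'amal \cite{multistars} conjectured a linear bound, and Campion Loth and Mohar \cite{CLM} proved it. They showed that every multigraph satisfies
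\begin{equation}\label{eq:old}
\E[F]\le n+\sum_v H_{\mu_v},
\end{equation}
where $\mu_v$ is the largest multiplicity of an edge at $v$, a loop counting twice. If all multiplicities are at most $\mu$, this gives $n(H_{2\mu}+1)$. For simple graphs they obtained $\E[F]<\frac{\pi^2}{6}n$ and proposed the following bound, which is attained by triangles joined by cut edges.

\begin{conjecture}[\cite{CLM}]\label{conj}
Every simple graph of order $n$ has $\E[F]\le\frac13n+1$.
\end{conjecture}

We begin with the examples that turn out to be extremal among multigraphs. Put
$$
\beta(\nu)=\sum_{i=1}^{\nu}\frac1{2\lfloor i/2\rfloor+1}=1+\frac13+\frac13+\frac15+\frac15+\cdots .
$$
A single vertex with $\nu$ loops has $\E[F]=1+\beta(\nu)$. The average genus of this graph was computed in \cite{ZPC}, and the formula also follows from Lemma~\ref{lem:formula}. Joining two graphs by a cut edge merges two faces. A tree with $\nu_v$ loops at each vertex $v$ therefore has $\E[F]=1+\sum_v\beta(\nu_v)$. Our main result says that no graph does better.

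\begin{theorem}\label{thm:main}
For each vertex $v$ of $G$, let $\nu_v\ge1$ be an integer such that $v$ has at most $\nu_v$ loops and at most $\nu_v$ edges to any other vertex. Then
$$
\E[F]\le 1+\sum_v\beta(\nu_v),
$$
and the bound is attained for every sequence $(\nu_v)$. In particular, the maximum of $\E[F]$ over graphs of order $n$ with edge-multiplicity at most $\mu$ is $1+n\beta(\mu)$.
\end{theorem}

Since $\beta(\nu)\le H_\nu$, this improves \eqref{eq:old} by at least $n-1$ for every graph. The example used in \cite{CLM} has no loops. It is a chain of dipoles with $\mu$ edges each, and has $\E[F]\ge\lfloor n/2\rfloor(H_\mu-1)$. We show that its leading constant is the correct one for loopless graphs.

\begin{theorem}\label{thm:loopless}
If $G$ is a loopless graph of order $n$ with edge-multiplicity at most $\mu$, then $\E[F]\le 1+n\left(\frac12\log\mu+6\right)$.
\end{theorem}

For simple graphs we prove two bounds. We write $d_v$ for the degree of $v$.

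\begin{theorem}\label{thm:simple}
Every simple graph of order $n$ has $\E[F]\le\frac12n+\frac23$. If its minimum degree is at least $13$, then $\E[F]\le\frac13n+1$.
\end{theorem}

\begin{theorem}\label{thm:degrees}
Every simple graph of order at least $2$ satisfies
$$
\E[F]\le\sum_v\frac{2H_{d_v}}{d_v+1}.
$$
In particular, $\E[F(K_n)]\le2H_{n-1}$. Moreover, $\E[F(K_n)]=2\log n+O(1)$, so the constant $2$ cannot be decreased.
\end{theorem}

Mauk and Stahl \cite{MS96} conjectured that $\E[F(K_n)]\le2\log n+O(1)$. The best earlier estimates we know of are $\frac12\log n-2<\E[F(K_n)]\le3.65\log n$ for large $n$, proved in \cite{logarithmic}. Theorem~\ref{thm:degrees} also gives $\E[F]=O(\log n)$ for every simple graph of minimum degree $\Omega(n)$.

Conjecture~\ref{conj} is not settled here for graphs with vertices of small degree. Theorem~\ref{thm:simple} places the optimal coefficient of $n$ between $\frac13$ and $\frac12$. A full proof would have little room, since the values for $K_4,\dots,K_7$ listed in \cite{logarithmic} are all within $7\%$ of the conjectured bound.

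Our proofs build on several earlier ideas. Revealing rotations one vertex or one dart at a time goes back to Stahl; see the account in \cite{logarithmic}. Stanley's generating function \cite{Stanley} was applied to the faces at a single vertex in \cite{multistars}. Partial facial walks, and the use of the AM--GM inequality to split a closing probability between two vertices, come from \cite{CLM}.

\section{Random embeddings}

We shall use the following standard facts. A graph with one vertex and no edges has one face. An edge of an embedded graph is \emph{regular} if its two sides lie in different faces.

\begin{observation}\label{obs}
Deleting an edge $e$ from a random embedding leaves a uniformly random rotation system of $G-e$. If $e$ is a cut edge separating $G_1$ from $G_2$, then $F(G)=F(G_1)+F(G_2)-1$. Otherwise $F(G)-F(G-e)$ equals $1$ if $e$ is regular and $-1$ if it is not.
\end{observation}

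Fix a linear order of the vertices, which we think of as a height. Let $u_v$ be the number of edges from $v$ to higher vertices. For a lower neighbour $w$ of $v$, let $m_{wv}$ be the number of edges between $w$ and $v$. Let $s_{wv}$ be the number of edges from $w$ to $v$ or to vertices above $v$.

\bigskip
\noindent{\bf Random Process A.}

(1) Go through the vertices from the lowest to the highest. At step $v$, the rotations at all vertices below $v$ are known.

(2) For each dart $a$ at $v$, follow the facial walk leaving along $a$ until it reaches $v$ or a higher vertex. If it reaches $v$, arriving by the dart $b$, call $a$ \emph{returning} and put $\pi(a)=b$. Otherwise call $a$ \emph{escaping}.

(3) Choose the rotation $\rho_v$ at $v$ uniformly at random.
\bigskip

Let $X_v$ be the number of faces closed at step $v$. These are the faces whose highest vertex is $v$, so $F=\sum_vX_v$.

The partial map $\pi$ is injective. It therefore splits the darts at $v$ into cycles and \emph{chains} $a,\pi(a),\pi^2(a),\dots$, each chain ending in an escaping dart. A loop gives a cycle of length two, and an upward dart is a chain of length one. Let $k_v\ge u_v$ be the number of escaping darts. Let $L_v$ be the number of returning darts that do not belong to loops and are not fixed by $\pi$.

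Unless limits are shown, integrals are taken over $0\le x\le1$. We write
$$
z=1-x,\qquad y=1-2x,\qquad q_\ell=z^\ell-(-x)^\ell .
$$

\begin{lemma}\label{lem:formula}
Suppose that at step $v$ the chains of $\pi$ have $\ell_1,\dots,\ell_k$ darts. Let $Q$ be the product of $q_\lambda$ over the lengths $\lambda$ of the cycles of $\pi$. If $k=0$, then
$$
\E[X_v\mid\pi]=h(\pi):=\int\frac{1-zQ}{x}\,dx .
$$
If $k\ge1$, then
$$
\E[X_v\mid\pi]=\int z^k\,\frac{1-R}{x}\,dx,\qquad\text{where}\quad R=\frac Qk\sum_{i=1}^k q_{\ell_i}\prod_{j\ne i}z^{\ell_j-1}.
$$
\end{lemma}

\begin{proof}
Let $d=d_v$. If $k=0$, then $X_v$ is the number of cycles of $\rho_v\pi$. Stanley \cite[Theorem 3.1]{Stanley} proved that this number has generating function
$$
\E[\xi^{X_v}\mid\pi]=\sum_{j=0}^{d-1}g_j\binom{\xi+d-1-j}{d},\qquad\text{where}\quad g(t)=\sum_jg_jt^j=\frac{\prod_\lambda(1-t^\lambda)}{1-t}.
$$
At $\xi=1$, the binomial coefficient has derivative $H_d=\int(1-z^d)\,dx/x$ if $j=0$. If $j\ge1$, its derivative is
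$$
(-1)^{j-1}\frac{(j-1)!\,(d-j)!}{d!}=-\int(-x)^jz^{d-j}\,\frac{dx}x .
$$
As $g_0=1$ and $z^dg(-x/z)=zQ$, the first formula follows.

For $k\ge1$, extend $\pi$ to a permutation $\pi'$ by a uniformly random bijection from the last darts of the chains to their first darts. The cycles of $\rho_v\pi'$ with no escaping dart are the faces counted by $X_v$. For fixed $\rho_v$, the other cycles induce a uniformly random permutation of the $k$ escaping darts. Hence $\E[X_v\mid\pi]=\E[h(\pi')\mid\pi]-H_k$.

Expand the product of $q_\lambda$ over the new cycles of $\pi'$. Each term selects a set $B$ of chains on which $-x$ is used, and carries the sign $(-1)^c$, where $c$ is the number of cycles formed by $B$. These signs sum to zero over the permutations of $B$ when $|B|\ge2$. With $\ell=\sum\ell_i$, the expected product is therefore
$$
z^\ell-\frac1k\sum_iz^{\ell-\ell_i}(-x)^{\ell_i}=\frac1k\sum_iz^{\ell-\ell_i}q_{\ell_i}.
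$$
Substituting this and $H_k=\int(1-z^k)\,dx/x$ gives the second formula.
\end{proof}

On $[0,1]$ we have $q_1=1$, $q_2=y$, $|q_\ell|\le1$ and $1-q_\ell\le\ell x$. For even $\ell$, the last inequality follows from $z^\ell\ge z^2-(\ell-2)x=1-\ell x+x^2$. Also $q_\ell\ge0$ on $[0,\frac12]$, and $q_\ell(1-x)=\pm q_\ell(x)$. We record two consequences.

First, adding a loop never decreases $\E[F]$. Indeed, order the vertices with $v$ on top. A new loop at $v$ multiplies $Q$ by $y$, so $h(\pi)$ grows by $2\int zQ\,dx$. Pairing $x$ with $1-x$ shows that this is nonnegative.

Second, numbers $r_i\in[-1,1]$ satisfy $0\le1-\prod r_i\le\sum(1-r_i)$, and at most $k_v-u_v$ chains have more than one dart. So if $v$ has $\nu$ loops and $k_v\ge1$, then
\begin{equation}\label{eq:R}
R=y^\nu R_0,\qquad\text{where}\quad 0\le\frac{1-R_0}{x}\le L_v+\frac{k_v-u_v}{k_v}.
\end{equation}

\begin{lemma}\label{lem:returns}
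We have $\E[L_v]\le\sum_w\dfrac{m_{wv}^2}{s_{wv}}\,\Prob[k_w\ge2]$, where $w$ runs over the lower neighbours of $v$.
\end{lemma}

\begin{proof}
Call a dart at a vertex below $v$ \emph{terminal} if its edge leads to $v$ or higher. We may generate the rotations below $v$ in two rounds. First choose them with the terminal darts unlabelled. Then, independently at each vertex, assign the terminal darts to their edges by a uniformly random bijection.

After the first round, a facial walk that enters the set of vertices below $v$ by a terminal dart $b$ leaves it by a known terminal dart $\psi(b)$, and $\psi$ is a permutation. Now $L_v$ counts the darts $b\ne\psi(b)$ for which both $b$ and $\psi(b)$ are assigned to edges leading to $v$. For $b$ at $w$, put $r(b)=m_{wv}/s_{wv}$, or $r(b)=0$ if $w$ is not adjacent to $v$. Whether or not $b$ and $\psi(b)$ are at the same vertex, $b$ is counted with probability at most
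$$
r(b)\,r(\psi(b))\le\tfrac12\left(r(b)^2+r(\psi(b))^2\right).
$$
Hence $\E[L_v]\le\E\sum_{b\ne\psi(b)}r(b)^2$.

A lower neighbour $w$ of $v$ has $s_{wv}$ terminal darts. If $k_w=1$, then $w$ has one upward edge and all its other darts return. A facial walk entering by that edge can then get above $w$ only by the same edge, so the terminal dart at $w$ is fixed by $\psi$. The lemma follows.
\end{proof}

For integers $\nu,k\ge1$, define
$$
B_\nu(k)=\int z^k\,\frac{1-y^\nu}{x}\,dx,\qquad J_\nu(k)=\int z^k\max(y^\nu,0)\,dx,
$$
and let $\Delta_\nu(k)=B_\nu(k)-B_\nu(k+1)$. Note that $B_\nu(1)=\sum_{i=0}^{\nu-1}\int(1+y)y^i\,dx=\beta(\nu)$, and that $J_\nu(k)$ decreases in $k$.

\begin{lemma}\label{lem:integrals}
For all $\nu,k\ge1$,
$$
J_\nu(k)\le\min\Big(\frac1{k+2\nu+1},\frac5{24}\Big),\qquad
\Delta_\nu(k)\ge\frac{2\nu}{(k+1)(k+2\nu+1)}.
$$
Moreover, $\Delta_\nu(1)\ge\frac13$ and $\Delta_\nu(2)\ge\frac16$.
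\end{lemma}

\begin{proof}
Let $A_\nu=\int z^ky^\nu\,dx$. Pairing $x$ with $1-x$ shows that
$$
A_{\nu-1}-A_\nu=2\int(xz)\,z^{k-1}y^{\nu-1}\,dx\ge0 .
$$
Integration by parts, with $2z=1+y$, gives $(k+1+\nu)A_\nu+\nu A_{\nu-1}=1$. Thus $A_\nu\le1/(k+2\nu+1)$. For even $\nu$ we have $J_\nu(k)=A_\nu$. For odd $\nu$, the same bound on $J_\nu(k)$ follows from $\max(y,0)\le z^2$. The bound $\frac5{24}$ holds because $J_1(1)=\frac5{24}$ and $J_\nu(k)\le\frac16$ for $\nu\ge2$.

Finally, $\Delta_\nu(k)=\frac1{k+1}-A_\nu$. The remaining claims follow from the bound on $A_\nu$ above and from $A_\nu\le A_1=\frac{k}{(k+1)(k+2)}$.
\end{proof}

We now choose the order. Attach an auxiliary vertex of degree one to any vertex of $G$ and put it on top. This does not change $F$, and exactly one face is closed at the new vertex. List the vertices of $G$ downwards, always taking next a vertex with the most edges to those already listed. This is the familiar maximum adjacency order. Every vertex $v$ of $G$ has $u_v\ge1$. A lower neighbour $w$ of $v$ was available when $v$ was chosen, so
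\begin{equation}\label{eq:order}
u_v\ge s_{wv}-m_{wv}.
\end{equation}
In the next two proofs, sums over vertices omit the auxiliary vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sharpness was shown in the introduction. For the upper bound, we may add loops until each $v$ has exactly $\nu_v$ of them. Put $p_v=J_{\nu_v}(u_v)$. By Lemma~\ref{lem:formula} and \eqref{eq:R},
$$
\E[X_v\mid\pi]\le B_{\nu_v}(k_v)+\frac{k_v-u_v}{k_v}J_{\nu_v}(k_v)+p_vL_v .
$$
Sum over $v$, apply Lemma~\ref{lem:returns}, and collect its terms at the lower vertex $w$. This gives
$$
\E[F]-1\le\sum_w\E\Big[B_{\nu_w}(k_w)+\frac{k_w-u_w}{k_w}J_{\nu_w}(k_w)+\mathbf 1_{k_w\ge2}\sum_{v}p_v\frac{m_{wv}^2}{s_{wv}}\Big],
$$
where $v$ runs over the higher neighbours of $w$ in $G$. We show that the bracket never exceeds $\beta(\nu_w)$.

Write $\nu=\nu_w$ and $k=k_w$. If $k=1$, the bracket equals $B_\nu(1)=\beta(\nu)$. This covers the highest vertex of $G$. For $k\ge2$ we must prove that
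\begin{equation}\label{eq:budget}
\frac{k-u_w}{k}J_\nu(k)+\sum_vp_v\frac{m_{wv}^2}{s_{wv}}\le\sum_{j=2}^k\Delta_\nu(j-1).
\end{equation}
Number the escaping darts at $w$ from $1$ to $k$. The upward darts come first, starting with those leading to the highest neighbour and continuing in order of height. Charge $p_vm_{wv}/s_{wv}$ to each dart leading up to $v$, and $J_\nu(k)/k$ to each of the other escaping darts. The charges add up to the left side of \eqref{eq:budget}. Give dart $j\ge2$ the allowance $\Delta_\nu(j-1)$, which is at least $\frac{2\nu}{j(j+2\nu)}$.

Suppose that dart $j$ leads up to a neighbour $v$ other than the highest one. Write $m=m_{wv}$ and $s=s_{wv}$. Then $j\le s$, $s\ge m+1$ and $m\le\min(\nu,\nu_v)$. Lemma~\ref{lem:integrals} and \eqref{eq:order} give $p_v\le1/(s+m+1)$. So the charge is at most
$$
\frac{m}{s(s+m+1)}\le\frac{2m}{s(s+2m)}\le\frac{2\nu}{j(j+2\nu)} .
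$$
It is also at most $\frac{m}{2(m+1)^2}\le\frac18$.

If dart $j$ is not an upward dart, its charge is at most $\frac1{k(k+3)}$. This too is at most its allowance and at most $\frac18$.

It remains to pay for the $m$ darts leading to the highest neighbour $v$. Here $s_{wv}=m$, so their total charge is $mp_v\le\frac m{2m+2}$.
\begin{itemize}
\item If $m\ge3$, this is less than $\frac12\le\Delta_\nu(1)+\Delta_\nu(2)$.
\item If $m=2$, it is at most $\frac13\le\Delta_\nu(1)$.
\item If $m=1$, then darts $1$ and $2$ together are charged at most $\frac5{24}+\frac18=\frac13\le\Delta_\nu(1)$.
\end{itemize}
This proves \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loopless}]
Write $k=k_v$ and $L=L_v$. On $[\frac12,1]$ the integrand in Lemma~\ref{lem:formula} is at most $4z$. On $[0,\frac12]$ we have $R\ge0$, so by \eqref{eq:R} the integrand is at most $e^{-kx}\min(L+1,1/x)$. Splitting the integral of this function at $1/(k+L+1)$ and at $1/k$, we obtain
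$$
\E[X_v\mid\pi]\le\frac12+1+\log\Big(1+\frac{L+1}k\Big)+\frac1e\le3+\log\Big(1+\frac L{u_v}\Big).
$$
Put $\theta=\sqrt\mu$. We have $1+L/u_v\le(1+\theta/u_v)(1+L/(u_v+\theta))$. Jensen's inequality, Lemma~\ref{lem:returns} and the subadditivity of $\log(1+\cdot)$ now give
$$
\E[X_v]\le3+\log\Big(1+\frac\theta{u_v}\Big)+\sum_w\log\Big(1+\frac{m_{wv}^2}{s_{wv}(u_v+\theta)}\Big).
$$
Collect the last terms at $w$, writing $s=s_{wv}$ and $s'=s-m_{wv}\le u_v$. A term with $s'<\mu$ is at most $\log\frac{s+\theta}{s'+\theta}$, and these terms telescope to at most $\log(1+\min(u_w,2\mu)/\theta)$. A term with $s'\ge\mu$ is at most $\mu(\frac1{s'}-\frac1s)$, and these terms add up to at most $1$. Since
$$
\Big(1+\frac\theta{u_w}\Big)\Big(1+\frac{\min(u_w,2\mu)}\theta\Big)\le2+3\theta\le5\theta,
$$
each vertex contributes at most $4+\log(5\theta)<\frac12\log\mu+6$.
\end{proof}

\section{Simple graphs}

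For simple graphs we need a finer estimate of $\E[X_v]$. We obtain it by following a single face.

\bigskip
\noindent{\bf Random Process B.}

(1) Start along a given dart, with no values of the rotations known.

(2) Suppose that the walk arrives at a vertex $w$ by the dart $b$, and that $i$ values of $\rho_w$ are known. These values arrange the darts at $w$ into $d_w-i$ \emph{strings} of consecutive darts, and $b$ is the last dart of its string. Choose $\rho_w(b)$ uniformly among the first darts of the other strings. If there is no other string, take the first dart of the string containing $b$.

(3) If the chosen dart is the starting dart, stop. Otherwise leave along it and repeat (2).
\bigskip

This process traces the face containing the starting dart in a uniformly random embedding. Write $(a)_j=a(a-1)\cdots(a-j+1)$, and for $0<r\le1$ put
$$
\Lambda_{d,u}(r)=\sum_{j=1}^{d-u-1}\frac{(d-u-2)_{j-1}}{(d-1)_j}\cdot\frac{r^j}{j}.
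$$
This is non-increasing in $u$, and for $s\ge2$ we have
\begin{equation}\label{eq:Lambda}
\Lambda_{d,0}(1)=\frac{H_{d-1}}{d-1},\qquad
\Lambda_{d,1}(1)=\frac{H_{d-1}-1}{d-2},\qquad
\Lambda_{d,u}\Big(\frac1s\Big)\le\frac1{d-1}\log\frac s{s-1}.
\end{equation}
The middle expression is used for $d\ge3$. It is the mean of $\frac12,\dots,\frac1{d-1}$, so it decreases in $d$.

\begin{lemma}\label{lem:trace}
Let $G$ be simple with minimum degree at least $2$. For every order of the vertices and every vertex $v$,
$$
\E[X_v]\le\sum_w\frac{d_w-s_{wv}}{d_w-1}\,\Lambda_{d_v,u_v}\Big(\frac1{s_{wv}}\Big),
$$
where $w$ runs over the lower neighbours of $v$.
\end{lemma}

\begin{proof}
Let $W$ range over the possible facial walks with highest vertex $v$, taken up to cyclic shift. Let $p(W)$ be the probability that $W$ is a face. Suppose that $W$ visits $v$ exactly $j$ times. Let $\alpha(W)$ be the product of $s_{wv}$ over the $j$ distinct vertices $w$ that follow $v$ on $W$. Let $\alpha'(W)$ be the product over the $j$ vertices that precede $v$.

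Inverting all rotations reverses all faces. So reversing $W$ preserves $p(W)$ and interchanges $\alpha$ with $\alpha'$. Consequently
$$
\E[X_v]=\sum_Wp(W)\le\sum_W\frac{p(W)}2\Big(\frac{\alpha'(W)}{\alpha(W)}+\frac{\alpha(W)}{\alpha'(W)}\Big)=\sum_Wp(W)\frac{\alpha'(W)}{\alpha(W)}.
$$
By the AM--GM inequality, $1/\alpha(W)$ is at most the mean of $s_{wv}^{-j}$ over the vertices $w$ that follow $v$. Therefore
\begin{equation}\label{eq:rooted}
\E[X_v]\le\sum_w\sum_{j\ge1}\frac{s_{wv}^{-j}}{j}\,p_j(w),
\end{equation}
where $p_j(w)$ is the sum of $p(W)\alpha'(W)$ over those $W$ that use the directed edge $vw$ and visit $v$ exactly $j$ times.

The numbers $p_j(w)$ are probabilities in a modified process. Run Random Process B from the dart $vw$. Whenever the walk is at a lower neighbour $w'$ of $v$ and the dart $w'v$ is among the choices, replace every choice leading above $v$ by $w'v$. In all other situations, abort if a dart leading above $v$ is chosen. As long as this process runs, each dart leading above $v$ is a string by itself, and so is among the choices at its vertex. The probability of each step $w'v$ is thus multiplied by exactly $s_{w'v}$, and the other steps that do not abort are unaffected. Hence $W$ is traced with probability $p(W)\alpha'(W)$, and $p_j(w)$ is the probability of closing the face at the $j$th return to $v$.

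At the first step, $wv$ is not among the $d_w-1$ choices at $w$, and $s_{wv}-1$ of these choices abort. The process survives this step with probability $(d_w-s_{wv})/(d_w-1)$.

Now write $d=d_v$, $u=u_v$ and $r=1/s_{wv}$. Award $r^j/j$ for closing at the $j$th return, and nothing for aborting. Let $V_j$ be the largest conditional expected award, over all histories ending with the $j$th return. The awards decrease, so $V_{j+1}\le r^j/j$. At the $j$th return, for $j<d$, there are $d-j$ choices. Exactly $u$ of them abort and at most one closes the face. Hence
$$
V_j\le\frac1{d-j}\cdot\frac{r^j}j+\frac{d-u-j-1}{d-j}\,V_{j+1}\qquad(1\le j\le d-u-1).
$$
The last coefficient vanishes at $j=d-u-1$, and if $d-u=1$ then $V_1=0$. Unfolding the recurrence gives $V_1\le\Lambda_{d,u}(r)$. Together with \eqref{eq:rooted}, this proves the lemma.
\end{proof}

Putting a vertex of degree $d$ on top, we see that the expected number of faces through it is at most $N_d:=dH_{d-1}/(d-1)$. For $d=3,4$ we use sharper values. By Lemma~\ref{lem:formula}, $h(\pi)=1$ for the identity, $h(\pi)=2$ if $\pi$ moves two or three darts, and $h(\pi)=\frac73$ if it moves four. We therefore set $N_3=2$ and $N_4=\frac73$ instead.

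\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $G$ have minimum degree at least $2$. Put a vertex of maximum degree on top. List the others downwards, always taking next a vertex of largest degree among those adjacent to a listed vertex. Then $u_v\ge1$ except at the top. If $s_{wv}\ge2$, then $w$ was available when $v$ was chosen, so $d_v\ge d_w$ and $u_v\ge1$.

Call $w$ a \emph{child} of $v$ if $s_{wv}=1$. Every vertex except the top is a child of exactly one vertex. If $v$ has $c_v$ children, then Lemma~\ref{lem:trace} reads
$$
\E[X_v]\le c_v\Lambda_{d_v,u_v}(1)+Y_v,
$$
where $Y_v\ge0$ is the sum of the terms with $s_{wv}\ge2$. Let $Z_w$ be the sum of all such terms belonging to a fixed lower vertex $w$. Thus $\sum_vY_v=\sum_wZ_w$, and $Z_w=0$ if $u_w\le1$. With $d=d_w$, \eqref{eq:Lambda} gives
\begin{equation}\label{eq:Z}
Z_w\le\sum_{s=2}^{d}\frac{d-s}{(d-1)^2}\log\frac s{s-1}=\frac{\log((d-1)!)}{(d-1)^2}.
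\end{equation}
The right side is at most $\frac15$ for all $d$, and at most $0.139$ for $d\ge13$. To see this, check $d\le5$ and $d=13$ directly and use induction on $d$.

Suppose first that the minimum degree is at least $13$. Below the top we have $\Lambda_{d_v,u_v}(1)\le(H_{12}-1)/11<0.192$. At the top, the middle formula of \eqref{eq:Lambda} shows that $\Lambda_{d,0}(1)\le0.192+\frac1{d-1}$. Hence
$$
\E[F]\le(0.192+0.139)(n-1)+\tfrac{13}{12}<\tfrac13n+1 .
$$

For the general bound, let $G$ be a counterexample with the fewest edges. It is neither a single vertex nor a cycle. By Observation~\ref{obs} it has no cut edge, so its minimum degree is at least $2$ and its maximum degree is at least $3$. Also $\E[F(G)]>\E[F(G-e)]$ for every edge $e$, so every edge is regular with probability greater than $\frac12$. The faces along an upward edge at $v$ are not counted by $X_v$. Every vertex below the top therefore satisfies
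\begin{equation}\label{eq:cap}
\E[X_v]<N_{d_v}-\tfrac32 .
\end{equation}

Put $D_v=\E[X_v]-Y_v-\frac3{10}c_v$, so that
$$
\E[F]=\tfrac3{10}(n-1)+\sum_v(D_v+Z_v).
$$
At the top, $Z_v=0$ and $D_v\le N_d-\frac3{10}d<\frac76$. This is checked directly for $d=3,4,5$, and the expression decreases for $d\ge5$. It now suffices to prove $D_v+Z_v\le\frac15$ at all other vertices, since then $\E[F]\le\frac12(n-1)+\frac76=\frac12n+\frac23$, a contradiction.

Write $(d,u)=(d_v,u_v)$. We have $D_v\le c_v(\Lambda_{d,u}(1)-\frac3{10})$, so \eqref{eq:Z} suffices whenever $\Lambda_{d,u}(1)\le\frac3{10}$. Now $\Lambda_{d,u}=0$ for $u\ge d-1$, while $\Lambda_{7,1}(1)=\frac{29}{100}$, $\Lambda_{6,2}(1)=\frac{47}{180}$ and $\Lambda_{5,2}(1)=\frac7{24}$. By monotonicity, five pairs $(d,u)$ remain. In the first four, $Z_v=0$.

\begin{itemize}
\item $(6,1)$. Here $\Lambda_{6,1}(1)=\frac{77}{240}$ and $c_v\le5$, so $D_v\le\frac5{48}$.

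\item $(5,1)$. Here $\Lambda_{5,1}(1)=\frac{13}{36}$, so $D_v\le\frac{11}{60}$ if $c_v\le3$. If $c_v=4$, then \eqref{eq:cap} gives $D_v<\frac{125}{48}-\frac32-\frac65<0$.

\item $(3,1)$. If $c_v=0$, then $D_v\le0$. Otherwise \eqref{eq:cap} gives $D_v<\frac12-\frac3{10}=\frac15$.

\item $(4,1)$. Here $\Lambda_{4,1}(1)=\frac5{12}$, so $D_v\le\frac7{60}$ if $c_v\le1$. For $c_v\ge2$ it is enough to show that $\E[X_v]\le\frac34$.

Condition on the rotations at all other vertices. Let $\pi$ be the permutation they induce on the darts at $v$, as if $v$ were on top. Let $r$ be the conditional probability that the upward edge $e$ is regular. The conditional expectation of $X_v$ is at most $h(\pi)-1-r$. If $\pi$ has a fixed point, this is at most $1-r$.

Otherwise $h(\pi)=\frac73$. Deleting $e$ removes its dart from its cycle of $\pi$, leaving a non-identity permutation of three darts, and does not affect the faces that miss $v$. By Observation~\ref{obs}, $2r-1=\frac73-2$. So $r=\frac23$ and $h(\pi)-1-r=\frac23$. In both cases the conditional expectation is at most $1-\frac r2$. Since $\E[r]>\frac12$, we get $\E[X_v]<\frac34$.

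\item $(4,2)$. Here $\Lambda_{4,2}(1)=\frac13$ and $c_v\le2$, so $D_v\le\frac1{15}$. The only term of $Z_v$ is $\frac23\Lambda_{d',u'}(\frac12)$ for some $d'\ge4$ and $u'\ge1$. We have $\Lambda_{4,1}(\frac12)=\frac3{16}$, and $\Lambda_{d',u'}(\frac12)\le\frac14\log2<\frac3{16}$ for $d'\ge5$. Thus $D_v+Z_v\le\frac1{15}+\frac18<\frac15$.\qedhere
\end{itemize}
\end{proof}

A random order in place of the greedy one gives the bound in terms of degrees.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
The upper bound holds for $K_2$. Deleting a vertex of degree one from a larger graph preserves $F$ and does not increase the bound, because $2H_d/(d+1)$ equals $1$ at $d=1$ and lies in $(0,1]$ for all $d\ge1$. So we may assume that the minimum degree is at least $2$.

Order the vertices uniformly at random. For adjacent $v,w$ and $1\le s\le d_w$, the probability that $w$ is below $v$ and $s_{wv}=s$ equals $\frac{d_w+1-s}{d_w(d_w+1)}$. Apply Lemma~\ref{lem:trace} and \eqref{eq:Lambda}, together with $\log\frac s{s-1}\le\frac1{s-1}$ and $\sum_{s=2}^d\frac{d+1-s}{d(s-1)}=H_d-1$. Summing over ordered pairs of adjacent vertices, we get
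$$
\E[F]\le\sum_{(v,w)}\left(\frac{H_{d_v-1}-\frac12}{d_v-1}\cdot\frac1{d_w+1}+\frac1{d_v-1}\cdot\frac{H_{d_w}-\frac12}{d_w+1}\right).
$$
Each of the four factors is a non-increasing function of the degree, for degrees at least $2$. Two such functions $f,g$ satisfy $f(a)g(b)+f(b)g(a)\le f(a)g(a)+f(b)g(b)$. Applying this to each edge yields
$$
\E[F]\le\sum_v\frac{d_v(H_{d_v-1}+H_{d_v}-1)}{d_v^2-1}\le\sum_v\frac{2H_{d_v}}{d_v+1},
$$
where the last step is equivalent, term by term, to $2H_d\le d+1$.

It remains to bound $\E[F(K_n)]$ from below for large $n$. Run Random Process B from a dart $ab$. Let $x_0=a$, $x_1=b$, $x_2,\dots$ be the vertices visited, and let $\ell$ be the length of the face. By symmetry, $\E[F]=n(n-1)\,\E[1/\ell]$.

Put $M=\lfloor n^2/100\rfloor$, and halt the process early if some vertex is visited more than $n/3$ times. Until then there are at least $n/2$ choices at each step, so any given vertex comes next with conditional probability at most $2/n$. By Chernoff's bound, an early halt occurs within $M$ steps with probability $e^{-\Omega(n)}$.

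Fix $k$ with $3\le k\le M$. Let $S$ consist of $a$ and all vertices joined to $a$ by an edge of the walk $x_0\dots x_{k-2}$. Each visit to $a$ adds at most two vertices to $S$, so $\E|S|=O(1+k/n)$. Closing the face at a given time requires two prescribed consecutive choices, which has probability at most $4/n^2$. Consequently, with probability $1-O(1/n+k/n^2)$, the process reaches $x_{k-1}$ without closing or halting, and has $x_{k-2}\ne a$ and $x_{k-1}\notin S$.

In that event the edge $x_{k-1}a$ has not been traversed in either direction, so each of its darts is a string by itself. The walk may then step to $a$ and choose the dart $ab$ there. Each of these two choices has probability at least $1/(n-2)$. Hence $n(n-1)\,\Prob[\ell=k]\ge1-O(1/n+k/n^2)$, and
$$
\E[F(K_n)]\ge\sum_{k=3}^M\frac1k\Big(1-O\Big(\frac1n+\frac k{n^2}\Big)\Big)=2\log n-O(1).
$$
This completes the proof.
\end{proof}

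\end{document}
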